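\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\hil}{\mathfrak{H}}
\newcommand{\cls}{\mathcal{C}(\beta,B)}

\title{Approximate Bayesian computation with the Hilbert distance\\ and the price of avoiding summaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Approximate Bayesian computation (ABC) is increasingly run with a distance between whole data sets in place of tailored summaries, in the hope that no information is lost. We determine what this costs. Consider regular parametric models with $n$ independent observations in $[0,1]^d$ and a score of H\"older smoothness $\beta$. Among all acceptance rules that are chosen independently of the model and accept one simulation in $M$, the smallest worst-case total variation distance to the posterior is of order $(\log M)^{-\beta/d}$. The lower bound covers Wasserstein, kernel and classifier-based discrepancies alike. For $\beta\le1$, we show that the optimal rate is attained in every dimension by the Hilbert distance, a surrogate for the Wasserstein distance that is computed by sorting. Over a range of thresholds that reaches far beyond polynomial budgets, the resulting ABC posterior merges with the exact posterior if and only if the threshold is $o(n^{-1/(2d)})$. The dimension of the data therefore has no effect on how the simulation cost grows with $n$, and an unavoidable effect on how it grows with the accuracy.
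\end{abstract}

\section{Introduction}

Many statistical models are easy to simulate from but have likelihoods that cannot be computed. Approximate Bayesian computation \citep[ABC,][]{beaumont} handles them by keeping those parameter values whose simulated data resemble the observations. Resemblance is traditionally judged through a few summaries, and whatever these miss is lost. To prevent this loss, \citet{bernton} proposed comparing the empirical distributions of the two data sets in the Wasserstein distance. They also introduced a cheap surrogate, the Hilbert distance, which matches the data sets after sorting them along a space-filling curve.

They proved that Wasserstein ABC recovers the posterior when the data are fixed and the threshold goes to zero, while cautioning that such thresholds may be out of computational reach. For slowly decreasing thresholds they obtained concentration bounds, which worsen with the dimension $d$ of the observations. They left open what happens for smaller thresholds, what the true effect of the dimension is, and how the various summary-free distances compare. Behind these lies one question: how close to the posterior can ABC get without summaries, for a given number of simulations?

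We answer this question for regular models on the unit cube. Our first result concerns the Hilbert distance. Between two samples from the same distribution it is of order $n^{-1/(2d)}$, so it looks ill-suited to large $d$. We show that it nevertheless recovers the exact posterior in every dimension. With the threshold $(nK)^{-1/(2d)}$, a simulation at the true parameter is accepted with probability at least $e^{-CK}$, and the total variation error is at most $CK^{-\beta/d}$. Here $\beta\le1$ is the smoothness of the score, and neither bound involves $n$.

Our second result is that no other discrepancy does better. Any acceptance rule that is not tailored to the model needs $\exp(c\delta^{-d/\beta})$ simulations per acceptance to guarantee an error $\delta$. This holds for every $\beta>0$, and we give a rule that matches it for all $\beta$ at once. With an ideal summary the cost is polynomial in $1/\delta$. Avoiding summaries is thus possible, but its price is exponential.

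The rest of this section fixes the setting, recalls ABC and the Hilbert distance, and reviews earlier work.

\subsection{Set-up and notation}

The data $y=(y_1,\dots,y_n)$ are independent draws from a distribution $\mu_\star$ on $\mathcal Y=[0,1]^d$. The model $\{\mu_\theta:\theta\in\Theta\}$, with $\Theta\subset\mathbb R^k$, has densities $f_\theta$ and is well-specified: $\mu_\star=\mu_{\theta_\star}$, with density $f_\star$. The prior density is $\pi$ and the posterior is $\pi_y$. The score at $\theta_\star$, the Fisher information and the normalized score of a data set are
\[
s=\nabla_\theta\log f_\theta\big|_{\theta=\theta_\star},\qquad I=\int ss^\top d\mu_\star,\qquad S(y)=n^{-1/2}\sum_{i=1}^n s(y_i).
\]
We write $|\cdot|$ for the Euclidean norm, $\mathcal W_p$ for the associated $p$-Wasserstein distance, and $u\asymp v$ when $u/v$ is bounded above and below by positive constants.

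\subsection{Approximate Bayesian computation}

An \emph{acceptance rule} is a measurable function $a:\mathcal Y^n\times\mathcal Y^n\to[0,1]$. It may also depend on auxiliary random numbers, drawn once and independently of the data. ABC draws $\theta\sim\pi$ and a synthetic data set $z\sim\mu_\theta^n$, and keeps $\theta$ with probability $a(y,z)$. The retained values follow the ABC posterior
\[
\pi^a_y(d\theta)\propto\pi(\theta)L(\theta)\,d\theta,\qquad L(\theta)=\int a(y,z)\,\mu_\theta^n(dz).
\]
The usual choice is $a=\mathbf 1\{\mathcal D(y,z)\le\varepsilon\}$ for a discrepancy $\mathcal D$ and a threshold $\varepsilon$. We measure the error by
\[
\Delta=\|\pi^a_y-\pi_y\|_{\mathrm{TV}},
\]
with $\Delta=1$ if $\pi^a_y$ is undefined. The sampler just described needs on average $1/\!\int\pi L$ simulations per acceptance. Markov chain and sequential samplers propose parameters more cleverly, but none needs fewer than $1/\sup_\theta L(\theta)$.

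\subsection{Hilbert distance}

The $2^{dm}$ intervals $[i2^{-dm},(i+1)2^{-dm}]\subset[0,1]$, and the closed dyadic cubes of side $2^{-m}$ in $\mathcal Y$, are said to have level $m$. A Hilbert curve is a continuous map $H:[0,1]\to\mathcal Y$ with the following two properties for every $m\ge0$; see \citet{butz} for a construction in any dimension.
\begin{enumerate}
\item Distinct intervals of level $m$ are mapped onto distinct cubes of level $m$.
\item On each such interval, $H$ is a copy of the whole curve, up to an affine change of time, which may reverse it, and a similarity of ratio $2^{-m}$.
\end{enumerate}
It follows that $H$ preserves Lebesgue measure, that $|H(t)-H(t')|\le C|t-t'|^{1/d}$, and that almost every point has a unique preimage, which we call its position. Let $t_1\le\dots\le t_n$ and $t'_1\le\dots\le t'_n$ be the sorted positions of the points of $y$ and of $z$. The Hilbert distance of order $p$ is given by
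\[
\hil_p(y,z)^p=\frac1n\sum_{i=1}^n|H(t_i)-H(t_i')|^p .
\]
It requires $O(n\log n)$ comparisons. For $d=1$ the curve is the identity, and $\hil_p$ is the Wasserstein distance between the empirical distributions.

\subsection{Related works and plan}

Other summary-free discrepancies include the maximum mean discrepancy \citep{park}, Kullback--Leibler estimates \citep{jiang,wang}, the energy statistic \citep{nguyen20} and the sliced Wasserstein distance \citep{nadjahi}. \citet{drovandi} compare such methods empirically and find that the best summaries do at least as well. On the theoretical side, \citet{legramanti} give concentration bounds for integral probability semimetrics, and \citet{wang} study concentration and limiting shape for classifier-based discrepancies. The closest precursor of our first result is \citet{frazier20}. Under high-level conditions, including a local limit assumption on the simulated empirical measure, he obtains asymptotic normality for ABC based on inner-product norms and an efficient posterior mean for the Hellinger distance. For the Hilbert distance, \citet{bernton} prove posterior concentration, and \citet{li22} bound the distance between a measure and its empirical version by $Cn^{-1/(2\max(p,d))}$.

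For a fixed vector of summaries, the limiting posterior is described by \citet{frazier18} and \citet{lifearnhead}, and the polynomial trade-off between error and cost by \citet{blum} and \citet{barber}. \citet{nguyen26} gives budgets that suffice for minimax contraction in nonparametric problems, and \citet{bansal} study how much information a summary designed for a given model must carry. These works do not bound the cost from below over all discrepancies.

Our proofs borrow several classical devices: the exchange of two paths at a meeting time \citep{karlin}, strong approximation \citep{kmt}, hypercubes of smooth bumps \citep[see][]{tsybakov}, and dithered quantization \citep{ziv}. We also replace a hard constraint by an exponential weight, as in the equivalence of ensembles of statistical mechanics; see \citet{schmidt} for conditioned Brownian motion. Our constraint is a non-convex ball with a random center. The probabilities of randomly centered norm balls were studied by \citet{dereich}.

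Section~\ref{sec:hilbert} treats ABC with the Hilbert distance, Section~\ref{sec:all} treats arbitrary acceptance rules, and Section~\ref{sec:disc} discusses the scope of the results. All proofs are in the appendix.

\section{Hilbert ABC}\label{sec:hilbert}

By Hilbert ABC we mean the rule $a=\mathbf 1\{\hil_p(y,z)\le\varepsilon\}$. We take $1\le p\le2d$ throughout, which always includes $p=1$ and $p=2$.

\subsection{Regularity conditions}

Fix $B\ge1$ and $\beta>0$. The first two assumptions are quantitative forms of the usual conditions for asymptotic normality of the posterior.

\begin{assumption}\label{as:prior}
The set $\Theta$ is convex, has diameter at most $B$, and contains the ball of radius $1/B$ around $\theta_\star$. The prior density is $B$-Lipschitz on $\Theta$, with values in $[1/B,B]$.
\end{assumption}

\begin{assumption}\label{as:smooth}
The function $\log f_\theta(x)$ is three times continuously differentiable in $\theta$. It is bounded in absolute value by $B$ on $\Theta\times\mathcal Y$, and so are its $\theta$-derivatives of order up to three.
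\end{assumption}

The next assumption expresses identifiability. Given the previous two, it holds for some $B$ whenever $\Theta$ is compact, $I$ is nonsingular and $\mu_\theta\ne\mu_\star$ for $\theta\ne\theta_\star$.

\begin{assumption}\label{as:ident}
For all $\theta\in\Theta$, $\mathcal W_1(\mu_\theta,\mu_\star)\ge|\theta-\theta_\star|/B$.
\end{assumption}

The last one concerns smoothness in the observation. The H\"older norm of order $\beta$ bounds the derivatives of order up to $\lceil\beta\rceil-1$, and the H\"older constants of exponent $\beta+1-\lceil\beta\rceil$ of the highest ones. Thus $\beta=1$ means Lipschitz.

\begin{assumption}\label{as:holder}
The functions $f_\star$ and $s$ have H\"older norms of order $\beta$ at most $B$ on $\mathcal Y$.
\end{assumption}

We call a model, a prior and a true parameter together a \emph{problem}. The class of problems satisfying Assumptions~\ref{as:prior}--\ref{as:holder}, for given $d$ and $k$, is denoted by $\cls$. Minimal exponential families on the cube with smooth statistics, such as truncated Normal models, provide examples.

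\subsection{Behavior as $n$ increases and $\varepsilon$ decreases}

The main result of this section bounds the error and the cost together.

\begin{theorem}\label{thm:hilbert}
Let $0<\beta\le1$. There is $\gamma=\gamma(d,p,\beta)>0$ such that, for every $\eta\in(0,1)$, the following holds with a constant $C=C(d,k,p,\beta,B,\eta)$. For every problem in $\cls$ and all $n$ and $K$ with $C\le K\le n^\gamma$, Hilbert ABC with threshold $\varepsilon=(nK)^{-1/(2d)}$ satisfies
\begin{equation}\label{eq:main}
\Delta\le CK^{-\beta/d},\qquad L(\theta_\star)\ge e^{-CK},\qquad \int\pi L\ge n^{-k/2}e^{-CK},
\end{equation}
with probability at least $1-\eta$.
\end{theorem}

Neither the distance nor the threshold depends on the model or on $\beta$. The theorem also locates the threshold below which no information is lost.

\begin{corollary}\label{cor:bvm}
Fix a problem in $\cls$, with $\beta\le1$, and thresholds $\varepsilon_n\ge n^{-(1+\gamma)/(2d)}$.
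\begin{enumerate}
\item For every $R_n\to\infty$, the Hilbert ABC posterior mass of $\{|\theta-\theta_\star|>R_n(n^{-1/2}+\varepsilon_n^d)\}$ tends to zero in probability.
\item The error $\Delta$ tends to zero in probability if and only if $n^{1/(2d)}\varepsilon_n\to0$.
\end{enumerate}
\end{corollary}

When $\Delta\to0$, Hilbert ABC inherits the Bernstein--von Mises theorem, with the efficient covariance $I^{-1}/n$. Letting $K$ grow slowly, this costs $n^{k/2}$ simulations from the prior per draw, times a factor that diverges as slowly as we wish. The factor $n^{k/2}$ is the cost of proposing a parameter within $n^{-1/2}$ of $\theta_\star$, and is incurred with sufficient statistics too.

The slow convergence of the Hilbert distance is harmless for a simple reason. A change of size $r$ in the parameter shifts positions along the curve by about $r$, and sampling noise shifts them by about $n^{-1/2}$. The curve raises both to the same power $1/d$. Recovering the whole posterior is more delicate. Acceptance only guarantees that matched points are about $\varepsilon$ apart, which for a Lipschitz score gives $|S(z)-S(y)|\le C\sqrt n\,\varepsilon$. For $d\ge2$ this bound diverges as a power of $n$. We show that an accepted data set behaves like $K$ weakly dependent blocks along the curve, whose contributions cancel down to order $K^{-\beta/d}$.

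\section{Arbitrary discrepancies}\label{sec:all}

The cost in Theorem~\ref{thm:hilbert} is exponential in a power of the required precision. We now ask whether another way of comparing data sets could avoid this.

\subsection{Lower bounds on the simulation cost}

In the next result, the rule may depend on $n$, on the budget and on the class. It may, for instance, use a smooth kernel, choose its threshold from $y$, or train a classifier to tell $y$ from $z$. The only restriction is that the same rule serves all problems in the class. The second part relaxes even this, by letting the threshold be chosen with full knowledge of the problem and the data.

\begin{theorem}\label{thm:lower}
Let $\beta>0$, let $B$ exceed a constant $B_0(d,k,\beta)$, and let $\eta\in(0,1)$. There are $c,M_0>0$, depending only on $d,k,\beta,\eta$, with the following properties.
\begin{enumerate}
\item If $M_0\le M\le e^{cn}$, then for every acceptance rule there is a problem in $\cls$ for which, with probability at least $1-\eta$,
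\[
\text{either}\quad\sup_\theta L(\theta)<1/M\quad\text{or}\quad\Delta\ge c(\log M)^{-\beta/d}.
\]
\item If $M_0\le M\le e^{c\sqrt n}$, then for every discrepancy $\mathcal D$ there is a problem in $\cls$ for which, with probability at least $1-\eta$, simultaneously for all thresholds $\varepsilon$,
\[
\text{either}\quad\sup_\theta L(\theta)<1/M\quad\text{or}\quad\Delta\ge c(\log M)^{-2-4\beta/d}.
\]
\end{enumerate}
\end{theorem}

The problems in the proof are $k$-dimensional exponential families, in which $S$ is sufficient. A user who knows $S$ can accept when $|S(z)-S(y)|\le\delta$. For large $n$, this gives an error $O(\delta)$ with $L(\theta_\star)$ of order $\delta^k$. The exponential cost is therefore due entirely to not using the model when comparing data sets.

\subsection{The optimal trade-off}

The Hilbert distance matches the first lower bound when $\beta\le1$. A rule that matches it for all $\beta$ is obtained by comparing rounded Fourier coefficients, with finer rounding at low frequencies.

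For $j\in\mathbb Z^d$, let $\chi_j(x)=\cos(j\cdot x)+\sin(j\cdot x)$, and let $l(j)$ be the least integer $l\ge0$ with $\|j\|_\infty\le2^l$. Given $K\ge1$, let $m$ be the largest integer with $2^{md}\le K$. For $l(j)\le m$, draw independent uniform variables $u_j$ on $[0,1]$ and set
\begin{equation}\label{eq:round}
\varepsilon_j=2^{-(m-l(j))^2},\qquad q_j(y)=\Big\lfloor u_j+\frac1{\varepsilon_j\sqrt n}\sum_{i=1}^n\chi_j(y_i)\Big\rfloor .
\end{equation}
The rule accepts $z$ if $q_j(z)=q_j(y)$ for all these $j$.

\begin{proposition}\label{prop:round}
Let $\beta>0$, $\eta\in(0,1)$ and $\gamma=\min(1,d/\beta)/10$. There is $C=C(d,k,\beta,B,\eta)$ such that, for every problem in $\cls$ and $C\le K\le n^\gamma$, this rule satisfies \eqref{eq:main} with probability at least $1-\eta$.
\end{proposition}

Define the minimax error $\delta_n(M)$ as the infimum of the numbers $\delta$ for which a single rule achieves
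\[
\Pb\big(\Delta\le\delta\ \text{ and }\ \textstyle\sup_\theta L(\theta)\ge1/M\big)\ge0.9
\]
for every problem in $\cls$. Taking $K=(\log M)/C$ in the upper bounds and comparing with Theorem~\ref{thm:lower} gives its exact order.

\begin{corollary}\label{cor:minimax}
For all $d,k\ge1$, $\beta>0$ and $B>B_0$, there are $M_0,\gamma>0$ such that
\[
\delta_n(M)\asymp(\log M)^{-\beta/d},\qquad M_0\le M\le\exp(n^\gamma),
\]
with constants independent of $n$ and $M$. For $\beta\le1$, Hilbert ABC attains this rate.
\end{corollary}

\section{Discussion}\label{sec:disc}

Sorting along a Hilbert curve is enough to recover the posterior in any dimension, and for Lipschitz scores no general-purpose discrepancy has a better worst-case rate. That rate is logarithmic in the budget. This supports using summary-free distances to reach moderate accuracy, and turning to model-specific information for high accuracy. Learned summaries \citep{fearnhead} and regression adjustments \citep{beaumont} gather such information across simulations, and so lie outside Theorem~\ref{thm:lower}. So do methods whose synthetic data sets are larger than the observed one.

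The results have limits. They concern independent observations from well-specified models, with densities bounded above and below on a cube. Data on $\mathbb R^d$ are covered only if a transformation brings them into this form, which the logistic transformation does not do for Normal or g-and-k models. The lower bound is a worst case over a class, and a particular model may be easier. Theorem~\ref{thm:hilbert} is about a fixed curve, as in the definition of \citet{bernton}, and not about implementations that adapt the curve to each sample. We make no claim on whether the exact Wasserstein distance attains the optimal rate when $d\ge2$. Unbounded supports and time series are natural next steps.

\appendix
\section{Proofs}

The letters $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $d,k,p,\beta,B$, and on $\eta$ and $R$ where these appear. As $\eta$ is arbitrary, we may discard finitely many events of probability $\eta$.

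\subsection{Reduction to the score}

Let $r=|\theta-\theta_\star|$. Assumptions~\ref{as:smooth} and~\ref{as:ident} give
\begin{equation}\label{eq:basic}
\|f_\theta-f_\star\|_\infty\le Cr,\qquad\|f_\theta-f_\star\|_1\ge cr .
\end{equation}
Letting $r\to0$ shows that the eigenvalues of $I$ exceed a constant $\iota>0$. By Kantorovich duality and \eqref{eq:basic}, for each $\theta$ there is a $1$-Lipschitz function $\varphi$, with $\varphi(0)=0$, such that
\begin{equation}\label{eq:dual}
\Big|\int\tilde\varphi\,(f_\theta-f_\star)\Big|\ge\frac r{2B}\qquad\text{whenever }\|\tilde\varphi-\varphi\|_\infty\le c.
\end{equation}

Write $\theta_h=\theta_\star+h/\sqrt n$ and $\ell_h(z)=\prod_if_{\theta_h}(z_i)/f_\star(z_i)$. We set $\ell_h$, $L(\theta_h)$ and $\pi(\theta_h)$ to zero if $\theta_h\notin\Theta$. For fixed $y$ with $L(\theta_\star)>0$, define
\[
\nu(dz)=\frac{a(y,z)\mu_\star^n(dz)}{L(\theta_\star)},\qquad T=S(z)-S(y),\qquad G(h)=\E_\nu e^{h\cdot T}.
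\]
Thus $\nu$ is the law of an accepted data set simulated at $\theta_\star$.

\begin{lemma}\label{lem:reduce}
Let $R\ge1$ and $n\ge C$. The following holds for all $y$ outside an event of probability $\eta$. Suppose that $1\le K\le n^{1/10}$ and that a rule satisfies
\begin{enumerate}
\item[(a)] $L(\theta_\star)\ge e^{-RK}$;
\item[(b)] $L(\theta_h)\le Re^{-|h|^2/R}$ for $|h|\ge R\sqrt K$;
\item[(c)] $\int_{|h|\le2R\sqrt K}e^{-\iota|h|^2/4}|G(h)-1|\,dh\le\delta$.
\end{enumerate}
Then $\Delta\le C\delta'$, where $\delta'=\delta+e^{-K}+n^{-1/10}$. If $\delta'\le c$, then also $\int\pi L\ge cn^{-k/2}L(\theta_\star)$.
\end{lemma}

\begin{proof}
Write $\log\ell_h(z)=h\cdot S(z)-h^\top Ih/2+r_h(z)$, so that $|r_h(z)|\le C|h|^2$. By Hoeffding's inequality, outside a set $\mathcal N$ with $\mu_\star^n(\mathcal N)\le Ce^{-c\sqrt n}$, the average observed information at $\theta_\star$ is within $n^{-1/4}$ of $I$. Hence $|r_h(z)|\le Cn^{-3/20}$ for $z\notin\mathcal N$ and $|h|\le2Rn^{1/20}$.

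Call $y$ typical if $y\notin\mathcal N$, $|S(y)|\le C$, and $\ell_h(y)\le C\exp(-cn^{1/10})$ for all $|h|\ge n^{1/20}$. This has probability at least $1-\eta$. For the last condition, \eqref{eq:basic} gives $\E\ell_h(y)^{1/2}\le e^{-c|h|^2}$. Apply Markov's inequality on a net of mesh $n^{-1/2}$, which has $O(n^k)$ points, and use that $\log\ell_h(y)$ is $C\sqrt n$-Lipschitz in $h$.

Let $y$ be typical and $\phi(h)=\exp(h\cdot S(y)-h^\top Ih/2)$. Then $\phi(h)\le Ce^{-\iota|h|^2/4}$ and $\int\phi\ge c$. Moreover, $\pi(\theta_h)\ell_h(y)/\pi(\theta_\star)$ is within $Cn^{-1/10}$ of $\phi$ in $L^1(dh)$.

We have $L(\theta_h)/L(\theta_\star)=\E_\nu\ell_h(z)=\phi(h)\E_\nu e^{h\cdot T+r_h(z)}$. Let $|h|\le2R\sqrt K$. By (a), Cauchy--Schwarz and Hoeffding's lemma, $\mathcal N$ contributes at most $Ce^{CK-c\sqrt n}$ to the last expectation and to $G(h)$. Therefore
\begin{equation}\label{eq:local}
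\big|L(\theta_h)/L(\theta_\star)-\phi(h)G(h)\big|\le Cn^{-3/20}\phi(h)(1+G(h)).
\end{equation}
By (a) and (b), the integral of $L(\theta_h)/L(\theta_\star)$ over $|h|>2R\sqrt K$ is at most $Ce^{-K}$. The same holds for $\phi$ when $R^2\ge2/\iota$. We always take $R$ at least this large, and regard this as part of the hypothesis on $R$. With (c), it follows that $\pi(\theta_h)L(\theta_h)/(\pi(\theta_\star)L(\theta_\star))$ is within $C\delta'$ of $\phi$ in $L^1(dh)$. Both claims follow by normalizing.
\end{proof}

The next lemma gives a converse. We write $T_1$ for the first coordinate of $T$.

\begin{lemma}\label{lem:convex}
If $\int_{|h|\le2}|G(h)/b-1|\,dh\le t$ for some $b>0$ and $t\le c(k)$, then $b\le2$ and $|\E_\nu T_1|+\E_\nu T_1^2\le C(k)t$.
\end{lemma}

\begin{proof}
A convex function $f$ satisfies $\sup_{|h|\le1}|f|\le C\int_{|h|\le2}|f|$ \citep[Section~6.3]{evans}. Apply this to $G/b-1$. Since $G(0)=1$, we get $b\le2$ and $|G-1|\le Ct$ on the unit ball. Conclude from $\pm x\le e^{\pm x}-1$ and $x^2\le e^x+e^{-x}-2$.
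\end{proof}

\subsection{A Brownian bridge conditioned to follow another}

This subsection contains the main step, and its notation is local. Fix $q\in(0,2]$, $\alpha\in(0,1]$ and $b\ge1$. Let $V:[0,1]\times\mathbb R\to\mathbb R$ be measurable and $\sigma:[0,1]\to\mathbb R^k$ be Lipschitz, with
\begin{equation}\label{eq:V}
\begin{gathered}
V(u,x)=V(u,-x),\qquad b^{-1}|x|^q\le V(u,x)\le b|x|^q,\\
|\sigma(u)|\le b,\qquad|\sigma(u)-\sigma(v)|\le b|u-v|^\alpha.
\end{gathered}
\end{equation}
Integrals of Lipschitz functions against continuous paths are defined by integration by parts. Let $Y$ and $Z$ be independent standard Brownian bridges, let $X=Z-Y$, and set
\[
\Phi=\int_0^1V(u,X_u)\,du,\qquad A=\int_0^1\sigma\,dX,\qquad E_\pm=\{\Phi\le K^{-q/2}(1\pm1/K)\}.
\]

\begin{proposition}\label{prop:pin}
For $\eta\in(0,1)$ and $R\ge1$, there is $C=C(q,\alpha,b,k,\eta,R)$ with the following property. If $K\ge C$, then with probability at least $1-\eta$ we have $\Pb(E_-\mid Y)\ge e^{-CK}$ and, for all $|h|\le R\sqrt K$,
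\begin{equation}\label{eq:pin}
\E\big[(K^{-\alpha}+|e^{h\cdot A}-1|)\mathbf 1_{E_+}\mid Y\big]\le CK^{-\alpha}(1+|h|)\,e^{CK^{-2\alpha}|h|^2}\,\Pb(E_-\mid Y).
\end{equation}
\end{proposition}

\begin{proof}
We first replace the constraint by the weight $e^{-\lambda\Phi}$, with $\lambda\ge1$. We return to the constraint in Step~5.

\medskip\noindent\emph{Step 1: rescaling.}
Let $N=\lceil\lambda^{2/(2+q)}\rceil$. Multiply time by $N$ and space by $\sqrt N$. Add to $Y$ and $Z$ the same independent Gaussian linear function, so that $Y$ becomes a Brownian motion on $[0,N]$. This addition changes neither $X$ nor its conditional law given $Y$. For $0\le j<N$, call $[j,j+1]$ block $j$, and call $(X_0,\dots,X_N)$ the skeleton. Then
\[
\psi:=\lambda\Phi=\sum_j\psi_j,\qquad\psi_j=\int_j^{j+1}U(t,X_t)\,dt,\qquad(4b)^{-1}|x|^q\le U(t,x)\le b|x|^q,
\]
where $U$ is deterministic and even in $x$.

For a continuous path $w$ with $w_0=0$, let $P^w$ be the law of $X=Z-w$, where $Z$ is a Brownian bridge from $0$ to $w_N$. Let $Q^w$ be the probability measure proportional to $e^{-\psi}P^w$. We use the same symbols for expectations. Under $Q^w$, given $X_u$ and $X_v$ for integers $u<v$, the path $Z$ on $[u,v]$ is independent of the rest, and is a bridge reweighted by $\exp(-\sum_{u\le j<v}\psi_j)$. In particular, the blocks are independent given the skeleton.

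Let $\sigma_j$ be the average of $\sigma(t/N)$ over block $j$, with $\sigma_{-1}=\sigma_0$, and define
\begin{gather*}
\|x\|_j=\sup_{j\le t\le j+1}|x_t-x_j|+\frac{N^\alpha}b\Big|\int_j^{j+1}(\sigma(t/N)-\sigma_j)\,dx_t\Big|,\\
\xi_j=1+\|Y\|_j^2,\qquad e_j=|X_j|^q+\|X\|_j^2 .
\end{gather*}
The seminorm $\|x\|_j$ is at most twice the Lipschitz constant of $x$. The $\xi_j$ are independent, and $\E e^{c\xi_j}\le2$. Since $q\le2$,
\begin{equation}\label{eq:compare}
\psi_j\le C(1+e_j),\qquad e_j\le C(\psi_j+1+\|X\|_j^2).
\end{equation}
As $X_0=X_N=0$, summation by parts gives $A=N^{-1/2-\alpha}\sum_jA_j$, where
\[
A_j=N^\alpha\int_j^{j+1}(\sigma(t/N)-\sigma_j)\,dX_t-N^\alpha(\sigma_j-\sigma_{j-1})X_j,\qquad|A_j|\le b(\|X\|_j+|X_j|).
\]

We need estimates that are uniform over bounded drifts. Fix $R'$ and a countable family of $R'$-Lipschitz paths $D$ with $D_0=D_N=0$, including the zero path. For $F\ge0$, put
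\[
Q^*F=\E\sup_DQ^{Y-D}F,
\]
and define $Q^*$ in the same way for functions of two independent draws from $Q^{Y-D}$. This functional is subadditive and satisfies H\"older's inequality. In Steps 2--4, constants may depend on $R'$, but not on $\lambda$ or on the family.

\medskip\noindent\emph{Step 2: confinement.}
We claim that, for every set $J$ of consecutive blocks,
\begin{equation}\label{eq:energy}
Q^*\Big(\sum_{j\in J}e_j>x\Big)\le Ce^{-cx}\qquad\text{for }x\ge C|J|.
\end{equation}
Let $w=Y-D$, so that $\|w\|_j^2\le C\xi_j$. Fix integers $u<v$ and a number $r\ge1$, and condition on values $X_u,X_v\in[-r,r]$. Sums and products in the next two paragraphs run over $u\le j<v$, and $\Sigma=r^2+\sum\xi_j$.

Under $P^w$, the skeleton between $u$ and $v$ has density at least $\prod\mathrm n(Z_{j+1}-Z_j)$, where $\mathrm n$ is the standard Normal density. Hence the event that $|X_j|\le1$ for all $u<j<v$ has probability at least $e^{-C\Sigma}$. Given such a skeleton, the mean of $\sum\psi_j$ is at most $C\Sigma$. By Jensen's inequality,
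\begin{equation}\label{eq:partition}
P^w\big[e^{-\sum\psi_j}\mid X_u,X_v\big]\ge e^{-C\Sigma}.
\end{equation}

Next, represent the bridge $Z$ on $[u,v]$ as a Brownian motion $W$ plus an affine function of slope $(Z_v-Z_u-W_v+W_u)/(v-u)$. Cauchy--Schwarz gives $\sum\|X\|_j^2\le C\sum\|W\|_j^2+C\Sigma$. By \eqref{eq:compare}, for a small $c_1>0$, the conditional $P^w$-expectation of $\exp(\sum(c_1e_j-\psi_j))$ is then at most $e^{C\Sigma}$. Dividing by \eqref{eq:partition},
\[
Q^w\big[e^{c_1\sum e_j}\mid X_u,X_v\big]\le e^{C_1\Sigma},
\]
where $c_1$ and $C_1$ do not depend on $r$. Use Markov's inequality if $C_1\sum\xi_j\le c_1x/2$, and the exponential moments of the $\xi_j$ to bound the probability that this fails. We get
\begin{equation}\label{eq:anchored}
Q^*\Big(|X_u|,|X_v|\le r,\ \sum_{u\le j<v}e_j>x\Big)\le2e^{C_1r^2-c_2x}\qquad\text{for }x\ge C_2(v-u),
\end{equation}
where $c_2$ and $C_2\ge1$ do not depend on $r$.

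Now choose $r^q=C_2$. Let $J=\{u_0,\dots,v_0-1\}$ and $x\ge C_2(|J|+1)$. Let $u\le u_0$ be the last and $v\ge v_0$ the first integer at which $|X|\le r$. They exist because $X_0=X_N=0$. Put $i=v-u-|J|$. At least $i-1$ blocks between $u$ and $v$ and outside $J$ have $e_j>C_2$. So $\sum_Je_j>x$ implies
\[
\sum_{u\le j<v}e_j>x+C_2(i-1)\ge C_2(v-u).
\]
There are at most $i+1$ pairs $(u,v)$ for each $i$, and summing \eqref{eq:anchored} over them proves \eqref{eq:energy}. In particular, each moment of $e_j$, $\psi_j$ and $|A_j|$ under $Q^*$ is bounded uniformly in $j$ and $N$.

\medskip\noindent\emph{Step 3: independent copies meet often.}
Call block $j$ good if $|X_j|,|X_{j+1}|,\xi_j\le r_0$. By \eqref{eq:energy} and the exponential moments of the $\xi_j$, we can fix the constant $r_0$ so that
\begin{equation}\label{eq:good}
Q^*(\text{fewer than }3|J|/4\text{ blocks of }J\text{ are good})\le Ce^{-c|J|}.
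\end{equation}
Condition on $Y$ and the skeleton. On a good block, $X$ is the sum of a fixed function bounded by $C$ and a path $\zeta$. The law of $\zeta$ has a density with respect to the standard bridge that lies between $\exp(-C(1+\sup|\zeta|^q))$ and $C$. The event $\sup|\zeta|\le1$ thus has probability at least $c$, and on it $\psi_j\le C'$. For a large constant $C''$, the event that $\zeta\ge C''$ on the middle third of the block and $\sup|\zeta|\le C''+1$ also has probability at least $c$, and on it $\psi_j\ge C'+1$. So on a good block,
\begin{equation}\label{eq:block}
\E[\psi_j\mid\text{skeleton}]\ge c,\qquad\operatorname{Var}(\psi_j\mid\text{skeleton})\ge c,\qquad\E[\psi_j^3\mid\text{skeleton}]\le C .
\end{equation}

Let $X\sim Q^w$ and $\tilde X\sim Q^{\tilde w}$ be independent given $w$ and $\tilde w$. In a block that is good for both, they meet with conditional probability at least $c$. Indeed, it suffices that $\sup|\tilde\zeta|\le1$ and that $\zeta$ visits both $C''$ and $-C''$ while $\sup|\zeta|\le C''+1$. With \eqref{eq:good}, this gives
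\begin{equation}\label{eq:meet}
\Pb(X\text{ and }\tilde X\text{ do not meet on }[u,v])\le Ce^{-c(v-u)} .
\end{equation}
The bound holds under $Q^*$ when $w=\tilde w=Y-D$. It also holds when $w$ and $\tilde w$ are two Brownian motions, however they are coupled.

Suppose that $w-\tilde w$ is constant on $[u,N]$. Then \emph{exchanging $X$ and $\tilde X$ after their first meeting in $[u,N]$ preserves their joint law}. Under $P^w\otimes P^{\tilde w}$ this follows from the strong Markov property, since $X+w$ and $\tilde X+w$ are, on $[u,N]$, independent Brownian bridges with the same endpoint. The exchange leaves the weight $e^{-\psi(X)-\psi(\tilde X)}$ unchanged, so it also preserves $Q^w\otimes Q^{\tilde w}$. By time reversal, if $w=\tilde w$ on $[0,u]$, we may likewise exchange the paths before their last meeting in $[0,u]$.

\medskip\noindent\emph{Step 4: variances.}
Let $F=\sum_{j\in J}F_j$, where $F_j$ stands for $\psi_j$ or for a fixed coordinate of $A_j$. We claim that
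\begin{equation}\label{eq:var}
\E\sup_D\operatorname{Var}_{Q^{Y-D}}(F)\le CN,\qquad\operatorname{Var}(Q^YF)\le CN .
\end{equation}
For two independent draws from $Q^{Y-D}$ and $i<j$, the covariance of $F_i$ and $F_j$ is half the mean of $(F_i-\tilde F_i)(F_j-\tilde F_j)$. On the event that the paths meet in $[i+1,j]$, the exchange with $u=i+1$ changes the sign of this product and preserves the event. That event therefore contributes zero. By \eqref{eq:meet} and H\"older's inequality, $\E\sup_D|\operatorname{Cov}(F_i,F_j)|\le Ce^{-c(j-i)}$. Summing gives the first bound.

For the second, let $\tilde Y$ be obtained from $Y$ by resampling its increments on block $i$. Then $Y-\tilde Y$ is zero on $[0,i]$ and constant on $[i+1,N]$. Draw $X\sim Q^Y$ and $\tilde X\sim Q^{\tilde Y}$ independently. For $j\ne i$, the exchange shows that
\[
Q^YF_j-Q^{\tilde Y}F_j=\E\big[(F_j-\tilde F_j)\mathbf 1\{\text{no meeting between blocks $i$ and $j$}\}\mid Y,\tilde Y\big].
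\]
Its $L^2$ norm is at most $Ce^{-c|i-j|}$. Hence $\E(Q^YF-Q^{\tilde Y}F)^2\le C$, and the Efron--Stein inequality over the $N$ blocks gives the second bound.

\medskip\noindent\emph{Step 5: the hard constraint.}
Apply Steps 2 and 3 with the zero drift only. By \eqref{eq:energy}, \eqref{eq:good} and \eqref{eq:block}, $\tau:=\E Q^Y\psi\asymp N$ for $N\ge C$. The mean $\tau/\lambda$ of $\Phi$ is therefore of order $N^{-q/2}$. It is a continuous function of $\lambda$, as is clear before rescaling. For $K\ge C$ we can thus choose a deterministic $\lambda$ with $\tau/\lambda=K^{-q/2}$. Then $N\asymp K$, with constants that do not depend on $R$ or $R'$, and $E_\pm=\{\psi\le\tau\pm w_0\}$ with $w_0=\tau/K\le C$.

Split the blocks into two halves at $N_1=\lfloor N/2\rfloor$, and correspondingly write $A=A^{(1)}+A^{(2)}$. Undoing the summation by parts,
\[
A^{(i)}=N^{-1/2}\int_{i\text{th half}}(\sigma(t/N)-\sigma_{N_1-1})\,dX_t .
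\]
By the Cameron--Martin formula for the bridge, reweighting $Q^Y$ by $e^{h\cdot A^{(i)}}$ yields $Q^{Y-D}$, for a deterministic path $D$ that vanishes at $0$ and $N$ and is $4b|h|/\sqrt N$-Lipschitz. Take as family of drifts those obtained from rational $h$ with $|h|\le4R\sqrt K$, so that $R'=CR$ is admissible.

The Hessian of $h\mapsto\log Q^Ye^{h\cdot A^{(i)}}$ is the covariance matrix of $A^{(i)}$ under $Q^{Y-D}$. Its gradient at zero is $m_i=Q^YA^{(i)}$. Since $U$ is even, $m_i$ is an odd function of $Y$ and has mean zero. By \eqref{eq:var}, Markov's inequality and continuity in $h$, outside an event of probability $\eta$,
\[
|m_i|\le CK^{-\alpha},\qquad0\le\log Q^Ye^{h\cdot A^{(i)}}-h\cdot m_i\le CK^{-2\alpha}|h|^2\qquad(|h|\le4R\sqrt K).
\]
Expanding the square, we obtain, for $|h|\le R\sqrt K$,
\begin{equation}\label{eq:mgf}
\big(Q^Y|e^{2h\cdot A^{(i)}}-1|^2\big)^{1/2}\le CK^{-\alpha}|h|\,e^{CK^{-2\alpha}|h|^2}.
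\end{equation}

Call the skeleton regular if each half has at least $N/4$ good blocks. By \eqref{eq:good}, \eqref{eq:var} and Markov's inequality, outside another event of probability $\eta$,
\[
\sum_j\xi_j\le CN,\qquad Q^Y(\psi-\tau)^2\le CN,\qquad\sum_jQ^Y\psi_j^3\le CN,\qquad Q^Y(\text{not regular})\le1/N .
\]
Fix such a $Y$. With $Q^Y$-probability at least $1/2$, the skeleton is such that, conditionally on it, $\psi$ is a sum of independent terms whose total mean is within $C\sqrt N$ of $\tau$, whose total variance lies in $[cN,CN]$, and whose third moments sum to at most $CN$. By the Berry--Esseen inequality, $\psi$ then falls in $[\tau-w_0-w_1,\tau-w_0]$ with conditional probability at least $(cw_1-C)/\sqrt N$, for $w_1\le\sqrt N$. Taking for $w_1$ a large constant,
\begin{equation}\label{eq:window}
Q^Y[e^{\psi-\tau}\mathbf 1_{E_-}]\ge c/\sqrt N .
\end{equation}
For any $F\ge0$ we have $P^YF=P^Y[e^{-\psi}]\,e^\tau\,Q^Y[e^{\psi-\tau}F]$. So \eqref{eq:window} and \eqref{eq:partition}, with $u=0$, $v=N$ and $r=1$, give $\Pb(E_-\mid Y)\ge e^{-CK}$.

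Finally, let $F\ge0$ depend on $X$ on one half only. Condition on a regular skeleton and on all blocks except the good ones of the other half. By \eqref{eq:block} and Berry--Esseen, $\psi$ falls in any unit interval with conditional probability at most $C/\sqrt N$. The conditional mean of $e^{\psi-\tau}\mathbf 1_{E_+}$ is therefore at most $C/\sqrt N$. For the other skeletons, use $e^{\psi-\tau}\mathbf 1_{E_+}\le C$ and Cauchy--Schwarz. Together with \eqref{eq:window}, this gives
\[
P^Y[F\mathbf 1_{E_+}]\le C(Q^YF^2)^{1/2}P^Y(E_-).
\]
Apply this to $F=1$ and to $F=|e^{2h\cdot A^{(i)}}-1|$. Since $|e^{x+x'}-1|\le|e^{2x}-1|+|e^{2x'}-1|$, the bound \eqref{eq:pin} follows from \eqref{eq:mgf}.
\end{proof}

\subsection{The Hilbert distance}

In this subsection $\beta\le1$, $q=p/d$ and $\alpha=\beta/d$. Under $\mu_\theta$, the position of an observation has density $f_\theta\circ H$ and distribution function $F_\theta$. We write $F=F_{\theta_\star}$ and $g=f_\star\circ H$. The function $g$ is $\alpha$-H\"older, with values in $[e^{-B},e^B]$.

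The core of a cube is the concentric cube of half its side. If $H(t)$ lies in the core of a cube of level $m$ and $|t-t'|>2^{-dm}$, then $H(t')$ lies in another cube of that level. Hence, in that case,
\begin{equation}\label{eq:core}
|H(t)-H(t')|\ge2^{-m-2}.
\end{equation}

\begin{lemma}\label{lem:far}
For $n\ge C$, with probability at least $1-\eta$, Hilbert ABC with any threshold $\varepsilon$ satisfies $L(\theta)\le2\exp(-cn|\theta-\theta_\star|^2)$ whenever $|\theta-\theta_\star|\ge C(n^{-1/2}+\varepsilon^d)$.
\end{lemma}

\begin{proof}
Let $r=|\theta-\theta_\star|$. Apply \eqref{eq:dual} with $\tilde\varphi$ constant on the cubes of a fixed level. The masses of one of these cubes under $\mu_\theta$ and $\mu_\star$ differ by at least $cr$, so $\sup|F_\theta-F|\ge cr$. As $F_\theta-F$ is $Cr$-Lipschitz, there are constants $c_1,m_1$ and an interval $J$ of level $m_1$ on which $|F_\theta-F|\ge4c_1r$.

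Let $F^y$ and $F^z$ be the empirical distribution functions of the positions. Recall that an empirical distribution function is further than $x$ from its mean in supremum norm with probability at most $2e^{-2nx^2}$ \citep{massart}. We may therefore assume $\|F^y-F\|_\infty\le C/\sqrt n\le c_1r$. We may also assume that, for each interval $J$ of level $m_1$ and each $m_1\le m\le\log_2n$, at least $cn$ observations lie in the cores of the cubes of level $m$ in $H(J)$. Indeed, these cores have total mass at least $c$, so Hoeffding's inequality and a union bound apply.

Suppose that $\|F^z-F_\theta\|_\infty\le c_1r$. Since $F^y(t_i)=i/n=F^z(t_i')$, we have $|F(t_i)-F_\theta(t'_i)|\le2c_1r$. For $t_i\in J$ this gives $|F_\theta(t_i)-F_\theta(t'_i)|\ge2c_1r$, and so $|t_i-t'_i|\ge c_2r$. Let $m\ge m_1$ be the least level with $2^{-dm}<c_2r$. Then $m\le\log_2n$ and $2^{-m}\ge cr^{1/d}$. By \eqref{eq:core}, $\hil_p(y,z)\ge cr^{1/d}>\varepsilon$. Acceptance thus requires $\|F^z-F_\theta\|_\infty>c_1r$, which has probability at most $2\exp(-2c_1^2nr^2)$ under $\mu_\theta^n$.
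\end{proof}

The next lemma links the Hilbert distance to Proposition~\ref{prop:pin}.

\begin{lemma}\label{lem:couple}
There are $\kappa,\kappa'>0$, depending only on $d,p,\beta$, with the following property for $n\ge C$. One can construct independent pairs $(y,Y)$ and $(z,Z)$, each made of a sample from $\mu_\star^n$ and a standard Brownian bridge, and deterministic functions $V,\sigma$ as in \eqref{eq:V} with $b\le C$, such that
\[
|n^{q/2}\hil_p(y,z)^p-\Phi|+|S(z)-S(y)-A|\le n^{-\kappa'}\qquad\text{on }\Omega_y\cap\Omega_z .
\]
The event $\Omega_y$ depends on $(y,Y)$ and has probability at least $1-\eta$. The event $\Omega_z$ depends on $(z,Z)$ and has probability at least $1-C\exp(-cn^{2\kappa})$.
\end{lemma}

\begin{proof}
Let $0<\kappa\le1/8$. Call a quantity negligible if it is $O(n^{C\kappa-c})$, where the exponents $c$ and $C$ depend only on $d,p,\beta$. It is enough to show that both errors are negligible, and then take $\kappa$ small.

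Let $\mathbb G^y$ and $\mathbb G^z$ be the uniform empirical processes of the points $F(t_i)$ and $F(t_i')$. By \citet{kmt}, each can be coupled with a bridge so that, for instance,
\[
\Pb\big(\|\mathbb G^z-Z\|_\infty>n^{-1/2}(C\log n+x)\big)\le Ce^{-cx},\qquad x>0.
\]
The function $\sigma_0=s\circ H\circ F^{-1}$ is bounded and $\alpha$-H\"older. Extend it by constants outside $[0,1]$, and let $\sigma$ be its moving average over windows of length $n^{-1/8}$. Then $\sigma$ satisfies \eqref{eq:V}, $\|\sigma-\sigma_0\|_\infty\le Cn^{-\alpha/8}$ and $\|\sigma'\|_\infty\le Cn^{1/8}$. Let $\Omega_z$ be the event that
\[
\|\mathbb G^z-Z\|_\infty\le n^{-1/4},\qquad\sup_{u\ne v}\frac{|Z_u-Z_v|}{|u-v|^{1/4}}\le n^\kappa,\qquad\Big|\int(\sigma-\sigma_0)\,d\mathbb G^z\Big|\le n^{\kappa-\alpha/8}.
\]
Its probability is as claimed, by the coupling, Fernique's theorem and Hoeffding's inequality. Define $\Omega_y$ in the same way, with one more requirement. When $[0,1]$ is cut into $\lceil n^{3/4}\rceil$ equal bins, the number of $t_i$ in each bin must be within a factor $1\pm n^{-1/16}$ of its mean. By Chernoff's bound, this fails with probability at most $Cn\exp(-cn^{1/8})$.

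We now work on $\Omega_y\cap\Omega_z$. Since $S(z)-S(y)=\int\sigma_0\,d(\mathbb G^z-\mathbb G^y)$, integration by parts shows that $S(z)-S(y)-A$ is negligible.

For the distance, note that $\sqrt n(F(t_i)-F(t'_i))=\mathbb G^z(F(t'_i))-\mathbb G^y(F(t_i))$. This is $O(n^\kappa)$, and hence equals $X_{F(t_i)}$ up to a negligible error. By the H\"older continuity of $g$,
\[
\sqrt n(t_i'-t_i)=x(t_i)+\text{negligible},\qquad x(t)=-X_{F(t)}/g(t).
\]
Here $|x(t)|\le Cn^\kappa$ and $|x(t)-x(t')|\le Cn^\kappa|t-t'|^{\alpha/4}$. Extend $H$ by constants outside $[0,1]$, and put
\[
\Lambda(t,x)=n^{q/2}|H(t+x/\sqrt n)-H(t)|^p\le C|x|^q .
\]
For $|x|\le Cn^\kappa$, the H\"older property of $H$ shows that negligible changes in $x$ and in $\sqrt n\,t$ cause negligible changes in $\Lambda$. Using the bins,
\begin{equation}\label{eq:integral}
n^{q/2}\hil_p(y,z)^p=\int_0^1\Lambda(t,x(t))g(t)\,dt+\text{negligible}.
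\end{equation}

It remains to average over the fine structure of the curve. For $0\le w\le1/2$, let
\[
\Gamma_0(w)=\int_0^{1-w}|H(t+w)-H(t)|^p\,dt.
\]
Then $\Gamma_0(w)\asymp w^q$. The upper bound is the H\"older property. For the lower bound, apply \eqref{eq:core} at the least level with $2^{-dm}<w$, noting that a proportion $2^{-d}$ of $[0,1/2]$ is mapped into cores.

Choose the level whose intervals have length $l\in(2^{-d}n^{-1/4},n^{-1/4}]$. Define $\Gamma(x)=(\sqrt n\,l)^q\,\Gamma_0(|x|/(\sqrt n\,l))$ if $|x|\le\sqrt n\,l/2$, and $\Gamma(x)=|x|^q$ otherwise. Let $J$ be an interval of that level and $|x|\le Cn^\kappa$. By self-similarity, the points $t'\in J$ with $t'+x/\sqrt n\in J$ contribute exactly $\Gamma(x)$ to $l^{-1}\int_J\Lambda(t',x)\,dt'$, whatever the sign of $x$ or the orientation of the copy. The other points form a proportion $O(n^{\kappa-1/4})$ of $J$, and their contribution is negligible. Since $x(\cdot)$ and $g$ vary negligibly on $J$, for every $t\in J$,
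\[
\frac1l\int_J\Lambda(t',x(t'))g(t')\,dt'=\Gamma(x(t))g(t)+\text{negligible}.
\]
Integrate over $t\in J$, sum over $J$ and substitute $u=F(t)$. The right side of \eqref{eq:integral} becomes $\Phi$ plus a negligible error, with $V(u,x)=\Gamma(x/g(F^{-1}(u)))$. This function satisfies \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Let $\gamma=\min(\kappa,\kappa'/3,1/10)$, so that $n^{-\kappa'}\le K^{-3}$. The condition $C\le K\le n^\gamma$ forces $n$ to be large. Use the coupling of Lemma~\ref{lem:couple}, and condition on $(y,Y)$ outside the exceptional events of the results invoked. Since $n^{q/2}\varepsilon^p=K^{-q/2}$ and $q\le2$,
\[
E_-\cap\Omega_z\subset\{\hil_p(y,z)\le\varepsilon\}\subset E_+\cup\Omega_z^c .
\]
Proposition~\ref{prop:pin} with $R=1$ gives $\Pb(E_-\mid Y)\ge e^{-CK}$. This is at least $2\Pb(\Omega_z^c)$, because $K\le n^\kappa$. Hence $L(\theta_\star)\ge\Pb(E_-\mid Y)/2$, and condition (a) of Lemma~\ref{lem:reduce} holds for a large constant $R$. So does (b), by Lemma~\ref{lem:far} and $\varepsilon^d\le n^{-1/2}$.

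Fix this $R$, and let $|h|\le2R\sqrt K$. On $\Omega_z$ we have $|e^{h\cdot T}-1|\le2|e^{h\cdot A}-1|+K^{-\alpha}$. By Cauchy--Schwarz, the event $\Omega_z^c$ contributes at most $C\exp(CK-cn^{2\kappa})\le K^{-1}$ to $\E_\nu|e^{h\cdot T}-1|$. Proposition~\ref{prop:pin}, now with $2R$, gives
\[
|G(h)-1|\le CK^{-\alpha}(1+|h|)\,e^{CK^{-2\alpha}|h|^2}.
\]
For $K$ large, $CK^{-2\alpha}\le\iota/8$, so (c) holds with $\delta=CK^{-\alpha}$. Lemma~\ref{lem:reduce} yields \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bvm}]
Let $K_n=1/(n\varepsilon_n^{2d})\le n^\gamma$. Given $\eta$, choose $K_1\ge C$ with $CK_1^{-\alpha}\le\eta$, where $C$ is the constant of Theorem~\ref{thm:hilbert}. If $K_n\ge K_1$, then $\Delta\le\eta$ with probability at least $1-\eta$, and the exact posterior concentrates at rate $n^{-1/2}$. If $K_n<K_1$, then $\int\pi L\ge n^{-k/2}e^{-CK_1}$ with that probability, because $L$ increases with $\varepsilon$. Integrating the bound of Lemma~\ref{lem:far} gives concentration in this case. This proves the first claim.

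If $K_n\to\infty$, then $\Delta\to0$ in probability by Theorem~\ref{thm:hilbert}. Suppose that $\Delta\to0$ in probability while $K_n$ stays bounded along a subsequence. Along it, by Theorem~\ref{thm:hilbert} and monotonicity, there are typical data sets with $L(\theta_\star)\ge c$ and $\Delta\to0$. For these, $G$ is bounded above on $|h|\le2$, and below because $G(h)G(-h)\ge1$. By \eqref{eq:local}, which only uses (a), the ratio of the two posterior densities on that ball is $(1+o(1))G(h)/b_n$ for some $b_n>0$. The exact posterior density of $h$ is bounded below there, so Lemma~\ref{lem:convex} gives $\E_\nu T_1^2\to0$. Under $\mu_\star^n$, the first coordinate of $S(z)$ then falls in an interval of vanishing length with probability at least $c/2$. This contradicts the central limit theorem.
\end{proof}

\subsection{Arbitrary acceptance rules}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
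\emph{The problems.} Let $\varphi$ be a smooth nonzero function, supported inside the unit cube and odd under $x_1\mapsto1-x_1$. For a cube $Q$, let $\varphi_Q$ be $\varphi$ moved to $Q$ by a translation and dilation of its argument. Fix disjoint cubes $P_1,\dots,P_k$ in $[1/2,1]^d$. Cut $[0,1/2]^d$ into $N=m^d\le n$ equal cubes $Q_j$, with $N$ to be chosen, and let $\delta=N^{-\beta/d}$. For $\omega\in\{-1,1\}^N$, define
\[
s_\omega=\Big(\varphi_{P_1}+\delta\sum_{j=1}^N\omega_j\varphi_{Q_j},\ \varphi_{P_2},\dots,\varphi_{P_k}\Big),\qquad f_{\theta}=\exp(\theta\cdot s_\omega-\Lambda(\theta)),
\]
where $\Lambda$ normalizes the density. Take $\Theta=[-1,1]^k$, the uniform prior and $\theta_\star=0$. Then $\mu_\star$ is uniform for every $\omega$, and the score is $s_\omega$. Its H\"older norm of order $\beta$ is bounded, by the choice of $\delta$. Assumption~\ref{as:ident} holds because
\[
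\Big|\int\varphi_{P_i}(f_\theta-f_\star)\Big|=e^{-\Lambda(\theta)}\Big|\int\varphi_{P_i}\sinh(\theta_i\varphi_{P_i})\Big|\ge c|\theta_i| .
\]
All these problems therefore lie in $\cls$ for $B>B_0$. We draw $\omega$ uniformly and independently of $y$. It suffices to prove the probability bounds on average over $\omega$, with any auxiliary randomness of the rule held fixed. For a given rule and given $y$, neither $L(0)$ nor $\nu$ depends on $\omega$.

\medskip\noindent\emph{What accuracy implies.} Outside an event of probability $\eta/3$, we have $|S(y)|\le C$. We claim that then, for large $M$ and any rule,
\begin{equation}\label{eq:implies}
\Delta\le c\ \text{ and }\ \sup_\theta L(\theta)\ge1/M\quad\Longrightarrow\quad L(0)\ge M^{-3}\ \text{ and }\ |\E_\nu T_1|+\E_\nu T_1^2\le C\Delta .
\end{equation}
In an exponential family, $L(\theta_h)=L(0)\ell_h(y)G(h)$ exactly. The ABC posterior thus has density $G/b$ with respect to the exact posterior, where $b$ is the posterior mean of $G$. Since $\Lambda(\theta)\asymp|\theta|^2$ on $\Theta$, we have $\int\ell_h(y)\,dh\le C$, and the posterior density of $h$ is at least $c$ on $|h|\le2$. Lemma~\ref{lem:convex} gives the moment bound in \eqref{eq:implies}. It also gives $b\le2$, so that $\int L(\theta_h)\,dh\le CL(0)$.

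If $|h-h'|\le1$, the chi-squared divergence between $\mu^n_{\theta_h}$ and $\mu^n_{\theta_{h'}}$ is bounded. Cauchy--Schwarz then gives $L(\theta_{h'})^2\le CL(\theta_h)$. Therefore $\int L(\theta_h)\,dh\ge c/M^2$, and \eqref{eq:implies} follows.

\medskip\noindent\emph{What a cheap rule can achieve.} Let $\Psi_j(z)=(N/n)^{1/2}\sum_i\varphi_{Q_j}(z_i)$ for $1\le j\le N$. Under $\mu_\star^n$, each $\Psi_j$ has mean zero, a fixed positive variance and, since $N\le n$, a bounded fourth moment. By the Paley--Zygmund inequality, $\E\min(|\Psi_j|,1)\ge3c_1$ for some $c_1>0$. Changing one observation changes $\sum_j\min(|\Psi_j|,1)$ by at most $C\sqrt{N/n}$, so the variance of this sum is at most $CN$. For large $N$, outside an event of probability $\eta/3$,
\begin{equation}\label{eq:spread}
\sum_j\min(|\Psi_j(y)|,1)\ge2c_1N .
\end{equation}
Fix such a $y$ and a rule with $L(0)\ge M^{-4}$, and let $v=\E_\nu\Psi(z)$. Let $u\in\{-1,1\}^N$ be the vector of signs of $v$. By Jensen's inequality and Hoeffding's lemma, for $t>0$,
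\[
t\|v\|_1\le\log\E_\nu e^{tu\cdot\Psi}\le4\log M+Ct^2N .
\]
Hence $\|v\|_1\le C\sqrt{N\log M}\le c_1N$, provided that $N\ge C_1\log M$ for a large $C_1$. By \eqref{eq:spread}, $\sum_j\min(|v_j-\Psi_j(y)|,1)\ge c_1N$. So at least $c_1N/2$ indices have $|v_j-\Psi_j(y)|\ge c_1/2$. Now
\[
\E_\nu T_1=b_0+\delta N^{-1/2}\sum_j\omega_j(v_j-\Psi_j(y)),
\]
where $b_0$ does not depend on $\omega$. By \citet{erdos}, a sum of $N'$ independent random signs with coefficients at least one in absolute value falls in a given open interval of length two with probability at most $C/\sqrt{N'}$. Conditioning on the remaining signs, we get
\begin{equation}\label{eq:anti}
\Pb_\omega(|\E_\nu T_1|\le t\delta)\le Ct\qquad\text{for }t\ge N^{-1/2}.
\end{equation}

\medskip\noindent\emph{Part 1.} Take the least $N=m^d\ge C_1\log M$, which is at most $n$ if $M\le e^{cn}$. Choose a constant $t$ with $Ct\le\eta/3$ in \eqref{eq:anti}; it is admissible for $M\ge M_0$. By \eqref{eq:implies}, outside events of total probability $\eta$, the inequality $\sup L\ge1/M$ forces $\Delta\ge c\delta\ge c'(\log M)^{-\beta/d}$.

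\medskip\noindent\emph{Part 2.} The sets $\mathcal A_\varepsilon=\{z:\mathcal D(y,z)\le\varepsilon\}$, $\varepsilon\in[0,\infty]$, are nested. For $0\le i\le\lceil3\log_2M\rceil$, let $\mathcal A^i$ be the intersection of those with $\mu_\star^n(\mathcal A_\varepsilon)\ge2^{-i}$. Then $\mu_\star^n(\mathcal A^i)\ge2^{-i}\ge M^{-4}$. Let $\nu_i$ be $\mu_\star^n$ conditioned on $\mathcal A^i$.

Take the least $N=m^d\ge C_2(\log M)^2$, for a large $C_2$. It is at most $n$ if $M\le e^{c\sqrt n}$. Apply \eqref{eq:anti} with $t=N^{-1/2}$ to each $\nu_i$. Outside an event of probability $\eta/3$, we have $|\E_{\nu_i}T_1|>\delta/\sqrt N$ for all $i$. Every $\mathcal A_\varepsilon$ of probability at least $M^{-3}$ contains some $\mathcal A^i$ that carries at least half of its probability. For that threshold, $\E_\nu T_1^2\ge\frac12\E_{\nu_i}T_1^2\ge\delta^2/(2N)$. By \eqref{eq:implies}, the inequality $\sup L\ge1/M$ forces $\Delta\ge c\delta^2/N\ge c'(\log M)^{-2-4\beta/d}$.
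\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
We check the conditions of Lemma~\ref{lem:reduce}. Put $\delta=K^{-\beta/d}\asymp2^{-m\beta}$, and note that $n^{-1/10}\le\delta$.

(a) Given $u=(u_j)$, the mean of $\log(1/L(\theta_\star))$ is the entropy of the vector $(q_j(y))$. The integer $q_j(y)$ has variance at most $C/\varepsilon_j^2$, and hence entropy at most $C+\log(1/\varepsilon_j)$. The total is at most $C\sum_{l\le m}2^{ld}(1+(m-l)^2)\le CK$. Markov's inequality gives (a).

(b) Apply \eqref{eq:dual} with a trigonometric polynomial $\tilde\varphi$ of fixed degree and bounded coefficients. There is a fixed finite set of frequencies such that, for every $\theta$, one of them has $|\int\chi_j(f_\theta-f_\star)|\ge c|\theta-\theta_\star|$. For large $K$, the rule uses all of them. With probability at least $1-\eta$, the averages of these $\chi_j$ over $y$ are within $C/\sqrt n$ of their means. Acceptance forces the averages over $z$ to be within $1/\sqrt n$ of those over $y$. Hoeffding's inequality under $\mu_\theta^n$ gives (b).

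(c) Extend $s$ to a periodic function with the periods of the $\chi_j$ and H\"older norm at most $C$. By Jackson's theorem, for each $l\ge0$ there is $s_l$ in the span of $\{\chi_j:l(j)\le l\}$ with $\|s-s_l\|_\infty\le C2^{-l\beta}$. Write $s_m=\sum_jb_j\chi_j$. The $\chi_j$ are orthonormal on the torus, so comparing $s_m$ with $s_{l-1}$, where $s_{-1}=0$, gives $\sum_{l(j)=l}|b_j|^2\le C2^{-2l\beta}$.

Let $\rho_j(y)+1/2$ be the fractional part of the number rounded in \eqref{eq:round}. Given $y$, the $\rho_j(y)$ are independent and uniform on $[-1/2,1/2]$. If $z$ is accepted, then $T=W(z)-W(y)$, where
\[
W(y)=\sum_jb_j\varepsilon_j\rho_j(y)+n^{-1/2}\sum_{i=1}^n\Big((s-s_m)(y_i)-\int(s-s_m)\,d\mu_\star\Big).
\]
We have $\sum_j|b_j|^2\varepsilon_j^2\le C\sum_{l\le m}2^{-2l\beta-2(m-l)^2}\le C\delta^2$. By Hoeffding's lemma, $1\le\E e^{h\cdot W(y)}\le e^{C\delta^2|h|^2}$ for all $h$.

Given $u$, the rule partitions the data sets into cells, and $z\sim\nu$ is drawn from $\mu_\star^n$ conditioned on the cell of $y$. Hence $(u,z)$ has the same law as $(u,y)$, and
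\[
\E|G(h)-1|\le\E|e^{2h\cdot W(y)}-1|+\E|e^{-2h\cdot W(y)}-1|\le C\delta|h|\,e^{C\delta^2|h|^2}.
\]
For large $K$, the integral in (c) therefore has mean at most $C\delta$. Markov's inequality and Lemma~\ref{lem:reduce} complete the proof.
\end{proof}

\end{document}
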